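\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\oH{\overline{H}}
\def\la{\lambda}
\def\e{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\renewcommand{\proofname}{{\bf Proof}}

\title[Ground states of screened spin chains]
{Screened spin chains generically have a periodic ground state}
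\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a spin chain with a fixed screened two-body tail, and for all screening
lengths outside a set of dimension zero, a generic short-range interaction has a unique ground
state, which is periodic. No convexity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite set, $\Sigma\subset\cA^\Z$ a transitive subshift of finite type and $T$ the
shift. A {\it potential} is a continuous function $H:\Sigma\to\re$ which depends only on
$x_0,x_1,\ldots$ Write
$$
\beta(H):=\max\Big\{\int H\,d\nu\;\Big|\;\nu\text{ is a $T$-invariant Borel probability}\Big\}.
$$
The measures attaining $\beta(H)$ are called {\it maximizing}. They are the translation invariant
ground states of the spin chain whose energy per site is $-H$. They include all the zero
temperature limits of its equilibrium states \cite[Proposition 29]{CLT}.

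Let $\var_nH$ be the supremum of $|H(x)-H(y)|$ over the pairs with $x_i=y_i$ for $0\le i<n$.
For $0<\la<1$ let $\Lip_\la$ be the space of potentials with finite norm
$$
\Vert H\Vert_\la:=\Vert H\Vert_0+\sup_{n\ge0}\la^{-n}\var_nH,
\qquad \Vert H\Vert_0:=\sup|H|.
$$
Let $\cF_N$ be the finite dimensional space of functions of $x_0,\ldots,x_{N-1}$. Its elements are
the potentials of {\it range $N$}. We denote by $\cB_\la$ the closure of $\bigcup_N\cF_N$ in
$\Lip_\la$.

A finite range potential always has a periodic maximizing measure \cite{RS}. For infinite range,
the conjectures of Yuan and Hunt \cite{YH} and of Hunt and Ott \cite{HO} led to the following result.

\begin{Theorem}[Contreras \cite{Co}; Hao, Koval, Li \cite{HKL}]\label{known}
The potentials which have a unique maximizing measure, supported on a periodic orbit, contain an
open and dense subset of $\Lip_\la$ and form a prevalent subset of $\Lip_\la$.
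\end{Theorem}

The perturbations behind Theorem~\ref{known} are many-body terms which reach as far as the
potential itself. In a physical model the situation is different. The long-range part is a
two-body force of known form, and what varies is the short-range part. Theorem~\ref{known} gives
no information once the tail is fixed. Whether a fixed tail can hold a non-periodic ground state
against all small finite range perturbations is the stability problem for one-dimensional
quasicrystals, see G\l odkowski and Mi\c ekisz \cite{GM}.

The tails which are well understood are convex. Hubbard \cite{Hub} and Pokrovsky and Uimin
\cite{PU} found the ground states of a lattice gas with convex repulsion. Bak and Bruinsma
\cite{BB} and Aubry \cite{Au} showed that they are periodic for almost every chemical potential,
so that the density is a complete devil's staircase. J\c edrzejewski and Mi\c ekisz \cite{JM}
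extended this to certain ``almost convex'' repulsions. These results rest on an explicit
description of the ground states, which is lost when arbitrary short-range terms are added.

We consider the following tails. Fix an injective function $s:\cA\to\re$, the {\it charge}, and
write $s_j(x):=s(x_j)$. Fix real numbers $a_j$, nonzero for large $j$, such that
$$
\lim_{j\to\infty}a_{j+1}/a_j=1.
$$
The {\it screened tail} with parameter $t=e^{-\kappa}\in(0,1)$ is
$$
V_t:=\sum_{j\ge1}a_j\,t^j\,s_0\,s_j .
$$
A constant sequence gives the Kac--Baker interaction, and $a_j=\pm1/j$ gives the screened Coulomb
or Yukawa interaction. Any other power law is allowed, attractive or repulsive, and the screening
length $1/\kappa$ may be arbitrarily large.

A set $\cE\subset\re$ has {\it packing dimension zero} if for every $\eta>0$ it can be covered by
countably many sets of upper box dimension at most $\eta$. Such a set is meagre and has Hausdorff
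dimension zero. Our main result is

\begin{MainThm}\label{ThmA}
There is a set $\cE\subset(0,1)$ of packing dimension zero with the following property. If
$t\in(0,1)\setminus\cE$ and $0<\la<t$, then there is an open and dense set $\cO\subset\cB_\la$ such
that for every $F\in\cO$ the potential $F+V_t$ has exactly one maximizing measure, and its support is
a periodic orbit.
\end{MainThm}

\begin{MainCor}\label{CorB}
For such $t$ and $F\in\cO$ the equilibrium states of $F+V_t$ converge to a periodic measure when the
temperature tends to zero.
\end{MainCor}

Theorem~\ref{ThmA} comes from a statement in which the short-range part is arbitrary and only
finitely many parameters move.

\begin{MainThm}\label{ThmC}
Let $0<\la<1$ and $F\in\Lip_\la$. There is a set $\cE_F$ of packing dimension zero such that for every
$t\in(\la,1)\setminus\cE_F$:
\begin{enumerate}
\item[(a)] Every maximizing measure of $F+V_t$ is the distribution of a sequence
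$(\sigma(S^ky))_{k\in\Z}$. Here $y$ is uniform in $[0,1)$, $S$ is an exchange of finitely many
intervals, and $\sigma:[0,1)\to\cA$ is constant on each of them.
\item[(b)] There is $N$ such that, for Lebesgue almost every $G$ in a neighborhood of $0$ in $\cF_N$,
the potential $F+G+V_t$ has exactly one maximizing measure, and its support is a periodic orbit.
\item[(c)] For every maximizing measure $\nu$ of $F+V_t$ the two-point function
$j\mapsto\int s_0s_j\,d\nu$ is eventually periodic.
\end{enumerate}
\end{MainThm}

By (b), for these $t$ no non-periodic ground state is stable under finite range perturbations.
Item (c) needs no perturbation of $F$. It says that along the whole line $F+V_t$, outside a set of
dimension zero, the diffraction of a ground state has neither incommensurate Bragg peaks nor a
singular continuous part. The examples of \cite{BB} with irrational density show that some exceptional
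set is needed.

Item (c) falls short of the Hunt--Ott statement for the line $F+V_t$, namely that the ground states
themselves are periodic. An ergodic measure as in (c) is periodic unless its interval exchange has a
Lebesgue spectral component (Remark~\ref{leb}). Berk \cite{Berk} shows that this does not happen for
three intervals, but we do not exclude it in general. Our method also says nothing about unscreened
or oscillating tails, or about general finite parameter families such as those arising from the joint
spectral radius.

Several of the tools are borrowed. The exchange inequality of Lemma~\ref{twist} is a form of the twist
condition of Aubry--Mather theory. It was used in ergodic optimization by Lopes, Oliveira and Thieullen
\cite{LOT} and by Bochi and Rams \cite{BR}. For the relation between maximizing measures on the circle
and interval exchanges see Brown \cite{Brown}, which goes back to the Sturmian measures of Bousch
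\cite{Bou}. The work closest to our plan is that of Gao, Shen and Zhang \cite{GSZ} on smooth functions
over analytic circle maps. They pass from zero entropy to a transversality property, and from there to
an identity which a perturbation destroys. They have an infinite dimensional space of perturbations
of the whole function, and zero entropy is known to them in advance. We must obtain both low entropy
and transversality from the single parameter $t$, and we do it by counting four-cycles among ground
state words.

In section~\ref{S2} we show that a ground state carries an order preserved by the shift, provided
that two power series in $t$ separate its configurations. In section~\ref{S3} we prove that
separation fails only in dimension zero, and deduce Theorem~\ref{ThmA} and items (a) and (b).
Item (c) is proved in section~\ref{S4}.

\section{Preliminaries}\label{S2}

Let $m$ be such that $\Sigma$ is defined by forbidden words of length $m+1$. For a subshift $Z$ let
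$L_n(Z)$ be its set of words of length $n$.

Fix $F\in\Lip_\la$ and a compact interval $P=[t_-,t_+]\subset(\la,1)$. It is enough to prove
Theorem~\ref{ThmC} for $t\in P$. Choose $\theta$, $b$ and $\rho$ with
$$
t_+<\theta<1,\qquad 1<b<\theta^{-1},\qquad \max\{\la/t_-,\,b\,\theta\}<\rho<1,
$$
and $n_1\ge m$ such that
\begin{equation}\label{ratio}
b^{-1}\le a_{j+1}/a_j\le b\qquad\forall j\ge n_1 .
\end{equation}
Let $\e=\pm1$ be the common sign of these $a_j$. Observe that $\frac1j\log|a_j|\to0$.
We say that $H$ is {\it admissible} if
$$
H=F+G+V_t,\qquad t\in P,\quad\Vert G\Vert_\la\le1.
$$
The admissible potentials form a bounded subset of $\Lip_\theta$. The letters $C$ and $c$ stand for
positive constants which may change from line to line and never depend on the length $n$ of the words
considered.

We use the existence of Lipschitz sub-actions, see \cite{CLT} or \cite[\S2]{Co}. For each
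$H\in\Lip_\theta$ there is $u\in\Lip_\theta$ with $\Vert u\Vert_\theta\le C\Vert H\Vert_\theta$, where $C$
depends only on $\Sigma$ and $\theta$, such that
$$
\oH:=H-\beta(H)+u-u\circ T\le0 .
$$
Choose one such $u$ for each admissible $H$, and let $C_0$ be a common bound for $2\Vert u\Vert_0$.
Define the subshifts
\begin{align*}
X_H&:=\{\,x\in\Sigma\mid \oH(T^kx)=0\quad\forall k\in\Z\,\},\\
Y_H&:=\Big\{\,x\in\Sigma\;\Big|\;\Big|\sum_{i=k}^{k+n-1}H(T^ix)-n\,\beta(H)\Big|\le C_0
\quad\forall k\in\Z,\ \forall n\ge1\Big\}.
\end{align*}

\begin{Lemma}\label{usc}
Let $H$ be admissible.
\begin{enumerate}
\item[1.] $X_H\subset Y_H$, and the invariant probabilities on either set are exactly the maximizing
measures of $H$. Hence both sets have the same topological entropy $h(H)$.
\item[2.] Given $n$, we have $L_n(Y_{H'})\subset L_n(Y_H)$ for all admissible $H'$ with
$\Vert H'-H\Vert_0$ small enough.
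\end{enumerate}
\end{Lemma}

\begin{proof}
The inclusion follows by adding the equalities $\oH(T^ix)=0$. Since $\oH\le0$, a maximizing measure
is supported on $X_H$. An invariant probability on $Y_H$ has integral $\beta(H)$. The variational
principle gives the equality of entropies.

The function $\beta$ is continuous for the norm $\Vert\cdot\Vert_0$. So if $H_k\to H$ uniformly, every
limit of points $x^k\in Y_{H_k}$ is in $Y_H$. Item 2 follows by compactness.
\end{proof}

Suppose that $x,x'\in\Sigma$ agree on $[0,n)$, with $n\ge n_1$. For $i,k\ge0$ write
$$
\xi_i:=s(x_{-1-i})-s(x'_{-1-i}),\qquad \zeta_k:=s(x_{n+k})-s(x'_{n+k}),
$$
\begin{equation}\label{Qn}
Q_n(x,x'):=\sum_{i,k\ge0}\frac{a_{n+1+i+k}}{a_{n+1}}\;t^{i+k}\,\xi_i\,\zeta_k .
\end{equation}

\begin{Lemma}\label{twist}
There is $C$ such that for every admissible $H=F+G+V_t$, every $n\ge n_1$ and all $x,x'\in X_H$ which
agree on $[0,n)$,
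$$
\e\,Q_n(x,x')\ge-C\rho^n .
$$
\end{Lemma}

\begin{proof}
Let $y$ be equal to $x$ on $(-\infty,n)$ and to $x'$ on $[0,\infty)$. Define $y'$ in the same way
with $x$ and $x'$ interchanged. Since $n\ge m$, both $y$ and $y'$ are in $\Sigma$. For
$g\in\Lip_\theta$ put
$$
\Delta_lg:=g(T^{-l}x)+g(T^{-l}x')-g(T^{-l}y)-g(T^{-l}y'),\qquad \Delta g:=\sum_{l\ge1}\Delta_lg .
$$
Then $\Delta_0g=0$ and $|\Delta_lg|\le2\var_{n+l}g$. Therefore $\Delta$ vanishes on constants and on
$u-u\circ T$, and $|\Delta(F+G)|\le C\la^n$. The function $\oH$ is non-positive and vanishes on the
orbits of $x$ and $x'$. Hence $\Delta H=\Delta\oH\ge0$, and $\Delta V_t\ge-C\la^n$.

In $\Delta V_t$ the only pairs of sites which do not cancel are $-1-i$ and $n+k$, with $i,k\ge0$. Such
a pair contributes $a_jt^j\xi_i\zeta_k$, where $j=n+1+i+k$. Thus
$$
\Delta V_t=a_{n+1}\,t^{n+1}\,Q_n(x,x').
$$
Divide by $|a_{n+1}|\,t^{n+1}$ and use that $\la/t<\rho$ uniformly on $P$.
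\end{proof}

Define the fields produced by the past and by the future,
$$
p(x):=\sum_{i\ge0}t^i\,s(x_{-1-i}),\qquad f(x):=\sum_{k\ge0}t^k\,s(x_k).
$$
We say that $t\in P$ is {\it separating} if for all $x,x'\in Y_{F+V_t}$,
$$
x_{-1}\ne x'_{-1}\ \Longrightarrow\ p(x)\ne p(x'),\qquad\qquad
x_0\ne x'_0\ \Longrightarrow\ f(x)\ne f(x').
$$
This is automatic for small $t$. For $t$ near $1$ the implications fail on a full shift, and it
matters that we ask for them only on $Y_{F+V_t}$.

By an {\it interval} of a totally ordered set we mean a subset which contains all the points lying
between any two of its points.

\begin{Proposition}\label{order}
Let $t$ be separating. There are $N\ge1$ and $\eta_0\in(0,1]$ with the following property. If
$\Vert G\Vert_\la\le\eta_0$, the set $X=X_{F+G+V_t}$ has a total order and a finite partition into
intervals $I_1,\ldots,I_d$ such that
\begin{enumerate}
\item[(i)] $x_0$ is constant on each $I_i$;
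\item[(ii)] $T$ is increasing on each $I_i$, and $T(I_i)$ is an interval;
\item[(iii)] the index of the interval containing $x$ is determined by a fixed block of $N$ consecutive
coordinates of $x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By compactness the differences in the definition of separating are bounded away from zero on
$Y_{F+V_t}$. The functions $p$ and $f$ are uniformly continuous. So by Lemma~\ref{usc} there are
$c_0,\eta_0>0$ such that, whenever $\Vert G\Vert_\la\le\eta_0$ and $x,x'\in X$,
\begin{equation}\label{sep}
\begin{aligned}
x_{-1}\ne x'_{-1}\ &\Longrightarrow\ |p(x)-p(x')|\ge c_0,\\
x_0\ne x'_0\ &\Longrightarrow\ |f(x)-f(x')|\ge c_0 .
\end{aligned}
\end{equation}
By \eqref{ratio} and dominated convergence, $Q_n-\big(\sum t^i\xi_i\big)\big(\sum t^k\zeta_k\big)$ tends
to zero uniformly as $n\to\infty$. By Lemma~\ref{twist} we can choose $n_0\ge n_1$, independent of $G$,
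such that
\begin{equation}\label{approx}
\e\,\Big(\sum t^i\xi_i\Big)\Big(\sum t^k\zeta_k\Big)>-c_0^2
\end{equation}
for all pairs in $X$ which agree on $[0,n)$ with $n\ge n_0$.

A {\it cell} is a maximal set of points of $X$ which agree on $[0,n_0)$. For $x,x'$ in one cell write
$$
\delta p:=p(x)-p(x'),\qquad \delta f:=\e\,\big(f(x)-f(x')\big).
$$
We claim that
\begin{equation}\label{mono}
\delta p\cdot\delta f\ge0 .
\end{equation}
We may assume that both factors are nonzero. Let $[-l,n)\supset[0,n_0)$ be the largest window on which
$x$ and $x'$ agree, and apply \eqref{approx} to $T^{-l}x$ and $T^{-l}x'$. By \eqref{sep} both sums in
\eqref{approx} have modulus at least $c_0$, so its left hand side is positive. It equals
$t^{-l-n}\,\delta p\cdot\delta f$. This proves the claim.

Let $\pi:=p+\e f$. By \eqref{mono}, in a cell we have $|\pi(x)-\pi(x')|=|\delta p|+|\delta f|$. By
\eqref{sep} this is at least $c_0t^{n_0+k}$ if $x$ and $x'$ differ somewhere on $[-k,n_0+k)$. It is at
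most $Ct^k$ if they agree on that window. In particular $\pi$ is injective on each cell. Order the
cells in any way, and order each cell by $\pi$. Choose $k_0\ge1$ with $Ct^{k_0}<c_0t^{n_0+1}$. Then:
\begin{equation}\label{between}
\parbox{0.8\textwidth}{if $x$ and $x'$ agree on $[-k_0,n_0+k_0)$, every point of $X$ between them agrees
with them on $[-1,n_0]$.}
\end{equation}

Let $A$ be the set of points of $X$ which carry a given word on $[0,n_0]$. Both $A$ and $T(A)$ lie in
single cells. For a pair in $A$, applying $T$ multiplies $\delta p$ by $t$ and $\delta f$ by $t^{-1}$. By
\eqref{mono}, $T:A\to T(A)$ is an increasing bijection.

Write $x\sim x'$ if, for one of these sets $A$, the closed order interval with endpoints $x,x'$ is
contained in $A$ and the one with endpoints $Tx,Tx'$ is contained in $T(A)$. In this case $T$ maps the
first interval onto the second. So $\sim$ is an equivalence relation whose classes are intervals
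satisfying (i) and (ii). Suppose that $x$ and $x'$ agree on $[-k_0,n_0+k_0]$. Applying \eqref{between}
to $x,x'$ and to $Tx,Tx'$ we get $x\sim x'$. Hence there are finitely many classes, and (iii) holds
with $N=n_0+2k_0+1$.
\end{proof}

\begin{Lemma}\label{coding}
Let $X$ and $I_1,\ldots,I_d$ be as in Proposition~\ref{order}.
\begin{enumerate}
\item[1.] At most $dn$ of the sets $\bigcap_{k=0}^{n-1}T^{-k}I_{i_k}$ are non-empty. In particular
$\#L_n(X)\le dn$.
\item[2.] Let $\nu$ be an invariant probability on $X$ and $\ell_i:=\nu(I_i)$. Cut $[0,1)$ into
intervals $J_i$ of lengths $\ell_i$, placed in the order of the $I_i$. Let $S$ be the interval exchange
which rearranges them in the order of the $T(I_i)$. Then
\begin{equation}\label{iet}
\nu\Big(\bigcap_{k=0}^{n-1}T^{-k}I_{i_k}\Big)=\Leb\Big(\bigcap_{k=0}^{n-1}S^{-k}J_{i_k}\Big).
\end{equation}
\item[3.] The measure $\nu$ is determined by $\ell=(\ell_1,\ldots,\ell_d)$. If $\ell\in\Q^d$, then
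$\nu$-almost every point is periodic.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A_0:=I_{i_0}$ and $A_{k}:=T(A_{k-1})\cap I_{i_k}$. Then $A_{n-1}$ is the image under $T^{n-1}$ of
the set in item 1. By (ii), for each $k$ the sets $A_k$ form a partition of $X$ into intervals, and so do
their images. Intersecting such a partition with $I_1,\ldots,I_d$ adds at most $d-1$ elements. This
gives item 1.

For a non-empty interval $A\subset X$ let $\alpha$ be the measure of the set of points below $A$, and put
$A^*:=[\alpha,\alpha+\nu(A))$. Put $\emptyset^*:=\emptyset$. Then $I_i^*=J_i$ and
$(A\cap B)^*=A^*\cap B^*$. By (ii) and the invariance of $\nu$, we have $T(A)^*=S(A^*)$ when
$A\subset I_i$. Hence $A_k^*=S(A_{k-1}^*)\cap J_{i_k}$, which gives \eqref{iet}.

By (i), formula \eqref{iet} determines the measure of every cylinder. If $\ell\in\Q^d$, then $S$ permutes
finitely many equal intervals by translations. So $S^q$ is the identity for some $q\ge1$, and
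$x_q=x_0$ for $\nu$-almost every $x$.
\end{proof}

The next lemma is a finite range version of the locking argument of \cite{YH} and \cite{CLT}.

\begin{Lemma}\label{lock}
Suppose that the invariant probability $\mu$ on a periodic orbit $\gamma$ is maximizing for
$H\in\Lip_\theta$. There is a finite range potential $G_\gamma$ such that, for every $\eta>0$, $\mu$ is
the only maximizing measure of all the potentials in a $\Lip_\theta$ neighborhood of $H+\eta\,G_\gamma$.
\end{Lemma}

\begin{proof}
Let $q$ be the period. Put $G_\gamma(x):=0$ if $x_0\cdots x_{2q-1}\in L_{2q}(\gamma)$, and
$G_\gamma(x):=-1$ otherwise. Let $l(x)$ be the length of the longest word $x_0\cdots x_{l-1}$ which
appears in $\gamma$. A word of length at least $2q$ appears in $\gamma$ as soon as all its subwords of
length $2q$ do. Therefore
$$
\theta^{\,l(x)}\le\sum_{k\ge0}\theta^k\,|G_\gamma(T^kx)| .
$$
Given $g\in\Lip_\theta$, there is $v\in\cF_q$ with $\Vert v\Vert_0\le2q\Vert g\Vert_0$ such that
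$g-\int g\,d\mu+v-v\circ T$ vanishes on $\gamma$. The modulus of this function at $x$ is at most
$C\Vert g\Vert_\theta\,\theta^{\,l(x)}$, where $C$ depends on $\gamma$. So for every invariant probability
$\nu$,
$$
\Big|\int g\,d\nu-\int g\,d\mu\Big|\le\frac{C\,\Vert g\Vert_\theta}{1-\theta}\int|G_\gamma|\,d\nu .
$$
The last integral is positive if $\nu\ne\mu$. Thus $\mu$ is the only maximizing measure of
$H+\eta G_\gamma+g$ when $C\Vert g\Vert_\theta<(1-\theta)\eta$.
\end{proof}

For $M\ge1$ let $\cH_M$ be the set of holomorphic functions $g$ on $|z|<\theta$ such that $|g|\le M$ and
some Taylor coefficient of $g$ at $0$, of order at most $M$, has modulus at least $1/M$. The following
standard fact is proved in appendix~\ref{app}.

\begin{Lemma}\label{small}
There is $K=K(M,P,\theta)$ such that for all $g\in\cH_M$ and $\tau>0$ the set
$\{t\in P:|g(t)|\le\tau\}$ is covered by $K$ intervals of length $K\tau^{1/K}$.
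\end{Lemma}

We will use it together with this observation. If for every large $n$ a set is covered by $Ce^{\alpha n}$
intervals of length $Ce^{-cn}$, then its upper box dimension is at most $\alpha/c$.

\section{Proof of Theorem~\ref{ThmA}}\label{S3}

The main step is

\begin{Proposition}\label{generic}
The parameters $t\in P$ which are not separating form a set of packing dimension zero.
\end{Proposition}

We first derive its consequences.

\medskip
\noindent{\bf Proof of Theorem~\ref{ThmC}, items (a) and (b):}
Let $t$ be separating. Item (a) is Lemma~\ref{coding}-2 with $G=0$.

Let $N$ and $\eta_0$ be given by Proposition~\ref{order}. Give $\cF_N$ the Euclidean norm $|\cdot|$ in
which the indicators of the cylinders of length $N$ are orthonormal. The function
$B(G):=\beta(F+G+V_t)$ is convex and Lipschitz on $\cF_N$. By Alexandrov's theorem \cite[\S6.4]{EG} it is
twice differentiable almost everywhere. Let $G$ be such a point, with $\Vert G\Vert_\la\le\eta_0$, and put
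$H:=F+G+V_t$. There are a linear functional $\omega$ on $\cF_N$ and $C_1>0$ such that
$$
B(G+G')\le B(G)+\omega(G')+C_1|G'|^2\qquad\forall G'\in\cF_N .
$$
For an invariant probability $\nu$ let $\omega_\nu(G'):=\int G'd\nu$. Its coordinates are the frequencies
of the words of length $N$. We have $B(G+G')\ge\int H\,d\nu+\omega_\nu(G')$. Comparing the two inequalities
and optimizing over $G'$,
\begin{equation}\label{grad}
|\omega_\nu-\omega|^2\le4\,C_1\Big(\beta(H)-\int H\,d\nu\Big).
\end{equation}
In particular $\omega_\nu=\omega$ for every maximizing measure.

We show that $\omega$ has rational coordinates. Take $x\in X_H$ and $n\ge m$. By Lemma~\ref{coding}-1 two
of the words $x_k\cdots x_{k+n-1}$, $0\le k\le dn$, coincide. After shifting $x$, they begin at $0$ and at
some $q\in[1,dn]$. The point $y$ which repeats $x_0\cdots x_{q-1}$ periodically agrees with $x$ on
$[0,q+n)$. Hence $y\in\Sigma$ and $|\oH(T^iy)|\le C\theta^n$ for $0\le i<q$. Let $\nu_n$ be the invariant
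probability on the orbit of $y$. By \eqref{grad},
$$
|\omega_{\nu_n}-\omega|\le C\,\theta^{n/2}.
$$
The coordinates of $\omega_{\nu_n}$ are fractions with denominator at most $dn$. If
$\omega_{\nu_n}\ne\omega_{\nu_{n+1}}$, their distance is therefore at least $1/(d^2n(n+1))$. This is
impossible for large $n$. So $\omega_{\nu_n}=\omega$ for large $n$, and $\omega$ is rational.

By Proposition~\ref{order}-(iii), all the maximizing measures of $H$ give the same rational masses to
$I_1,\ldots,I_d$. By Lemma~\ref{coding}-3 there is only one maximizing measure, and it is carried by
periodic points. Being unique it is ergodic, so its support is one periodic orbit.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{ThmA}:}
Let $D$ be the countable set of finite range potentials with rational values. It is dense in every
$\cB_\la$. Each $F\in D$ belongs to all the spaces $\Lip_\la$. By countable stability of packing dimension
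there is a set $\cE$ of packing dimension zero such that Theorem~\ref{ThmC}-(b) holds for all $F\in D$ and
all $t\in(0,1)\setminus\cE$.

Let $t\notin\cE$ and $\la<t$. Let $\cO$ be the interior of the set of $F\in\cB_\la$ for which $F+V_t$ has a
unique maximizing measure, supported on a periodic orbit. Given $F\in D$, there are $N$ and arbitrarily
small $G\in\cF_N$ such that $F+G+V_t$ is maximized on a periodic orbit $\gamma$. For $\theta>t$ the
inclusion $\cB_\la\subset\Lip_\theta$ is continuous. By Lemma~\ref{lock}, $F+G+\eta\,G_\gamma\in\cO$ for all
$\eta>0$. Hence $D$ is in the closure of $\cO$, and $\cO$ is dense.
\qed

\medskip
Corollary~\ref{CorB} follows because every accumulation point of the equilibrium states at zero temperature
is a maximizing measure.

\medskip
\noindent{\bf Proof of Proposition~\ref{generic}:}
Write $X_t$, $Y_t$ and $h(t)$ for the objects attached to $H=F+V_t$. For $Z\subset P$ put
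$L_n(Z):=\bigcup_{t\in Z}L_n(Y_t)$. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
(t_-/b)^{2\delta}\ge\rho^{1/2}.
\end{equation}
Let $\eta>0$.

\smallskip
{\it Step 1. Parameters with almost the same entropy.}
Given $t_0\in P$, choose $k$ with $\#L_k(Y_{t_0})\le e^{(h(t_0)+\eta)k}$. By Lemma~\ref{usc}-2 there is a
neighborhood $W$ of $t_0$ in $P$ with $L_k(W)=L_k(Y_{t_0})$. Cutting words into blocks of length $k$ we get
$\#L_n(W)\le Ce^{(h(t_0)+\eta)n}$ for all $n$.

Group the parameters according to the integer part of $h(t)/\eta$, and in each group extract a countable
subcover of these neighborhoods. We obtain a countable cover of $P$ by sets $Z$, each with numbers $h\ge0$
and $C_Z\ge1$ such that
\begin{equation}\label{Z}
h(t)\ge h\quad\forall t\in Z,\qquad\quad
\#L_n(Z)\le\Lambda_n:=C_Z\,e^{(h+2\eta)n}\quad\forall n\ge0 .
\end{equation}
It is enough to prove that the non-separating parameters in each $Z$ form a set of upper box dimension at
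most $C_2\,\eta$, with $C_2$ independent of $\eta$ and $Z$.

\smallskip
{\it Step 2. The case $h\le25\eta/\delta$.}
Suppose that $t\in Z$ is not separating. Then for each $n$ there are two words $w,w'\in L_n(Z)$ such that,
reading both forwards or both backwards, the polynomial
$$
g(z)=\sum_{i=0}^{n-1}\big(s(w_i)-s(w'_i)\big)z^i
$$
satisfies $g(0)\ne0$ and $|g(t)|\le C\theta^n$. There are at most $2\Lambda_n^2$ such polynomials, and they
lie in a set $\cH_M$ which depends only on $s$ and $\theta$. By Lemma~\ref{small} the non-separating
parameters of $Z$ are covered by $2K\Lambda_n^2$ intervals of length $C\theta^{n/K}$. Their upper box
dimension is at most
$$
\frac{2K(h+2\eta)}{\log(1/\theta)}\le\frac{2K(25/\delta+2)}{\log(1/\theta)}\;\eta .
$$

\smallskip
From now on $h>25\eta/\delta$. In this case we bound the dimension of the whole set $Z$. Consider the
quintuples $(u,u',w,v,v')$ of words in $L_n(Z)$. There are at most $\Lambda_n^5$ of them. A quintuple is a
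{\it $t$-square} if the four words
$$
uwv,\qquad u'wv',\qquad uwv',\qquad u'wv
$$
are in $L_{3n}(X_t)$. It is {\it degenerate} if $u,u'$ have the same last $\lceil\delta n\rceil$ letters, or
$v,v'$ have the same first $\lceil\delta n\rceil$ letters.

\smallskip
{\it Step 3. Each $t\in Z$ has many non-degenerate squares.}
For a fixed $w$, join $u$ to $v$ when $uwv\in L_{3n}(X_t)$. This is a bipartite graph with at most
$\Lambda_n$ vertices on each side. Let $e_w$ be its number of edges, and let $r(u,u')$ be the number of
common neighbors of $u$ and $u'$. By the Cauchy--Schwarz inequality, used twice, the number of $t$-squares
with middle word $w$ is
$$
\sum_{u,u'}r(u,u')^2\ \ge\ \Lambda_n^{-2}\Big(\sum_v\deg(v)^2\Big)^2\ \ge\ \Lambda_n^{-4}\,e_w^4 .
$$
There are at most $\Lambda_n$ words $w$, and $\sum_we_w=\#L_{3n}(X_t)\ge e^{3hn}$. By convexity the number of
$t$-squares is at least
$$
\Lambda_n^{-7}\,e^{12hn}=C_Z^{-12}\,\Lambda_n^5\,e^{-24\eta n}.
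$$
The number of degenerate quintuples is at most
$$
2\,\Lambda_n^4\,\Lambda_{n-\lceil\delta n\rceil}\le2\,\Lambda_n^5\,e^{-\delta hn}
\le2\,\Lambda_n^5\,e^{-25\eta n}.
$$
So for large $n$, every $t\in Z$ has at least $\frac12C_Z^{-12}\Lambda_n^5e^{-24\eta n}$ non-degenerate
$t$-squares.

\smallskip
{\it Step 4. A non-degenerate square almost determines $t$.}
A non-degenerate quintuple determines numbers $\xi_i$ and $\zeta_k$, for $0\le i,k<n$. They are the
differences of charge between $u$ and $u'$, counted from the right, and between $v$ and $v'$, counted from the
left. Let $i_0,k_0<\delta n$ be the first indices with $\xi_{i_0}\ne0$ and $\zeta_{k_0}\ne0$. Put
$j_0:=n+1+i_0+k_0$ and
$$
g(z):=\sum_{i_0\le i<n}\ \sum_{k_0\le k<n}\frac{a_{n+1+i+k}}{a_{j_0}}\;z^{\,i-i_0+k-k_0}\,\xi_i\,\zeta_k .
$$
We have $g(0)=\xi_{i_0}\zeta_{k_0}$. By \eqref{ratio} and $b\theta<1$, for $n\ge n_1$ all these polynomials lie
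in a set $\cH_M$ which does not depend on $n$, $\eta$ or $Z$.

Suppose that the quintuple is a $t$-square. Take points of $X_t$ carrying $uwv$ and $u'wv'$ on $[-n,2n)$. In
\eqref{Qn} the terms with $i,k<n$ add up to
$$
Q:=\frac{a_{j_0}}{a_{n+1}}\;t^{\,i_0+k_0}\,g(t).
$$
The remaining terms add up to at most $C(bt_+)^n\le C\rho^n$ in modulus. By Lemma~\ref{twist},
$\e Q\ge-C\rho^n$. For the pair $uwv'$, $u'wv$ the $\zeta_k$ change sign, so also $-\e Q\ge-C\rho^n$. From
\eqref{ratio} and \eqref{delta} we obtain
$$
|g(t)|\le C\rho^n\,(b/t_-)^{2\delta n}\le C\rho^{n/2}.
$$
By Lemma~\ref{small}, the parameters $t$ for which a given non-degenerate quintuple is a $t$-square lie in $K$
intervals of length $\tau_n:=C\rho^{n/2K}$. The constants $C$ and $K$ do not depend on $\eta$ or $Z$.

\smallskip
{\it Step 5.} Let $Z_n\subset Z$ be a maximal set of points with mutual distances larger than $\tau_n$. Count
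the pairs formed by a point $t\in Z_n$ and a non-degenerate $t$-square. By Step 4 each quintuple appears in at
most $K$ pairs. By Step 3,
$$
\#Z_n\cdot\tfrac12\,C_Z^{-12}\,\Lambda_n^5\,e^{-24\eta n}\le K\,\Lambda_n^5 .
$$
Hence $Z$ is covered by $2KC_Z^{12}e^{24\eta n}$ intervals of length $2\tau_n$. Its upper box dimension is at
most $48K\eta/\log(1/\rho)$. This completes the proof.
\qed

\section{The two-point function}\label{S4}

In this section we prove Theorem~\ref{ThmC}-(c). We need the following result.

\begin{Theorem}[Helson \cite{Hel}]\label{helson}
If the Fourier coefficients of a finite measure on the circle take only finitely many values, then outside a
finite set of indices they coincide with a periodic sequence.
\end{Theorem}

\noindent{\bf Proof of Theorem~\ref{ThmC}-(c):}
Say that $t\in P$ is {\it bad} if it is separating and $H=F+V_t$ has a maximizing measure $\nu$ for which
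$c_j:=\int s_0s_j\,d\nu$ is not eventually periodic. By Proposition~\ref{generic} it is enough to show that the
bad parameters have packing dimension zero. For each of them we construct a non-constant analytic function
which vanishes at $t$. Then we show that there are few such functions.

Fix a bad $t$ and such a measure $\nu$. Let $\ell$, $J_i$ and $S$ be given by Lemma~\ref{coding}. The {\it type}
of $t$ consists of the number $d$, the orders of the $I_i$ and of the $T(I_i)$, and the value of $x_0$ on each
$I_i$. There are countably many types.

\smallskip
{\it Step 1. The measures of cylinders are integer linear forms in $\ell$.}
On $J_i$ the map $S$ is a translation by a number $\tau_i$. The numbers $\tau_i$ and the endpoints of the $J_i$
are linear forms in $\ell$ with coefficients in $\{-1,0,1\}$, determined by the type. The set on the right of
\eqref{iet} is
$$
\bigcap_{k=0}^{n-1}\big(J_{i_k}-\tau_{i_0}-\cdots-\tau_{i_{k-1}}\big).
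$$
Its length is the smallest right endpoint minus the largest left endpoint if this is positive, and zero
otherwise.

Let the {\it $n$-pattern} of $t$ be the list of the signs, at $\ell$, of all the integer linear forms with
coefficients of modulus at most $2n$. The type and the $n$-pattern decide which endpoints are extreme and
whether the length is positive. Therefore, for every word $w$ of length $n$, the cylinder $[w]$ has measure
\begin{equation}\label{forms}
\nu[w]=\Theta_w(\ell),
\end{equation}
where $\Theta_w$ is an integer linear form determined by the type and the $n$-pattern. By
Lemma~\ref{coding}-1,
\begin{equation}\label{growth}
\sum_{|w|=n}|\Theta_w(v)|\le2\,d\,n^2\sum_i|v_i|\qquad\forall v\in\re^d .
\end{equation}
An arrangement of $k$ hyperplanes in $\re^d$ has $O(k^d)$ sign vectors. So for a given $d$ there are only
$O(n^{d^2})$ different $n$-patterns.

\smallskip
{\it Step 2. An equation for $t$.}
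Let $\Gamma\subset\re$ be the additive group generated by $\ell_1,\ldots,\ell_d$. It contains $1$ and all the
numbers $\nu[w]$. Let $\varphi:\Gamma\to\Z$ be a homomorphism with $\varphi(1)=0$. Put
$v:=(\varphi(\ell_1),\ldots,\varphi(\ell_d))\in\Z^d$ and
$$
R[w]:=\varphi(\nu[w])=\Theta_w(v).
$$
Then $R$ is finitely additive on cylinders and shift invariant. It has total mass zero and vanishes on the
cylinders disjoint from $X_H$. By \eqref{growth} it defines a linear functional on the finite range
potentials, with
$$
|R(g)|\le Cn^2\Vert g\Vert_0\qquad\forall g\in\cF_n .
$$
From here on the constants may depend on $d$ and $v$.

For $g\in\Lip_\theta$ choose $g_n\in\cF_n$ with $\Vert g-g_n\Vert_0=O(\theta^n)$, and define
$R(g):=\lim_nR(g_n)$. The limit does not depend on the choices, and $R(g)-R(g_n)=O(n^2\theta^n)$. We have
$R(1)=0$ and $R(g\circ T)=R(g)$. If $g$ vanishes on $X_H$, we can take $g_n=0$ on the cylinders which meet $X_H$,
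and so $R(g)=0$. Thus $R(H)=R(\oH)=0$. In other words the function
\begin{equation}\label{Psi}
\Psi(z):=R(F)+\sum_{j\ge1}a_j\,R(s_0s_j)\,z^j
\end{equation}
vanishes at $z=t$.

\smallskip
{\it Step 3. For some $\varphi$ the function $\Psi$ is not constant.}
Otherwise $R(s_0s_j)=0$ for all $j\ge n_1$ and all $\varphi$. Let $\sigma_1,\ldots,\sigma_k$ be a $\Z$-basis of
the group generated by the products of two charges. Write
$$
s_0s_j=\sum_{i=1}^k\sigma_i\,q_i(x_0,x_j),\qquad
c_{j,i}:=\int q_i(x_0,x_j)\,d\nu\in\Gamma,
$$
where the functions $q_i:\cA^2\to\Z$ do not depend on $j$. Then
$R(s_0s_j)=\sum_i\sigma_i\,\varphi(c_{j,i})$. The $\sigma_i$ are independent over $\Z$, so $\varphi(c_{j,i})=0$ for
all $i$, all $j\ge n_1$ and all $\varphi$.

The group $\Gamma/(\Gamma\cap\Q)$ is finitely generated and torsion free, so its homomorphisms to $\Z$ separate
points. It follows that $c_{j,i}\in\Gamma\cap\Q$ for $j\ge n_1$. But $\Gamma\cap\Q$ is cyclic and the $c_{j,i}$
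are bounded. Hence $c_j=\sum_i\sigma_ic_{j,i}$ takes only finitely many values. The $c_j$ are the Fourier
coefficients of the spectral measure of $s_0$. By Theorem~\ref{helson} they are eventually periodic, contrary to
the choice of $\nu$.

\smallskip
{\it Step 4. Counting.}
For each bad $t$ choose $\nu$ and $\varphi$ as in Step 3. Denote by $R_t$ and $\Psi_t$ the resulting functional
and function. Since $|R_t(s_0s_j)|\le Cj^2$, the function $\Psi_t$ is bounded on $|z|<\theta$. So it belongs to
$\cH_M$ for some integer $M$. Split the bad parameters into countably many sets $Z$ on which the type, the vector
$v$ and the integer $M$ are constant.

If $t,t'\in Z$ have the same $n$-pattern, then by Step 1 $R_t=R_{t'}$ on $\cF_n$. From \eqref{Psi} we get
$|\Psi_t-\Psi_{t'}|\le Cn^2\theta^n$ on $P$. Since $\Psi_{t'}(t')=0$,
$$
|\Psi_t(t')|\le Cn^2\theta^n .
$$
By Lemma~\ref{small}, the points of $Z$ with a given $n$-pattern are covered by $K$ intervals of length
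$C(n^2\theta^n)^{1/K}$. The number of $n$-patterns is polynomial in $n$. Therefore $Z$ has upper box dimension
zero.
\qed

\begin{Remark}\label{leb}
Let $\nu$ be an ergodic measure as in Theorem~\ref{ThmC}-(c). For some $q\ge1$ the spectral measure of $s_0$ is the
sum of a measure on the $q$-th roots of unity and a measure whose density is a trigonometric polynomial. If the
polynomial is zero, then $c_q=c_0$. Thus $s_q=s_0$ almost everywhere and, since $s$ is injective, $\nu$ is periodic.
If it is not zero, the interval exchange $S$ of item (a) has a Lebesgue spectral component.
\end{Remark}

\appendix

\section{Small values of analytic functions}\label{app}

\noindent{\bf Proof of Lemma~\ref{small}:}
Choose $t_+<r<r'<\theta$. The constants below depend only on $M$, $P$, $\theta$, $r$ and $r'$. By Cauchy's estimate
there is $z_0$ with $|z_0|=t_+$ and $|g(z_0)|\ge c$. Apply Jensen's formula after an automorphism of the disc
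$|z|<\theta$ which takes $0$ to $z_0$. It shows that $g$ has at most $K_0$ zeros in $|z|\le r$, counted with
multiplicity.

Write $g=p\,g_1$, where $p$ is the monic polynomial with these zeros. On $|z|=r'$ we have $|p|\ge(r'-r)^{K_0}$. By the
maximum principle $|g_1|\le C$ on $|z|\le r'$. Also $|g_1(z_0)|\ge c\,2^{-K_0}$. The function $\log(C/|g_1|)$ is
harmonic and non-negative on $|z|<r$. By Harnack's inequality, $|g_1|\ge c_1$ on $P$ for some $c_1>0$.

Let $\tau<c_1$, and let $t\in P$ satisfy $|g(t)|\le\tau$. Then $|p(t)|\le\tau/c_1<1$. So $t$ is within
$(\tau/c_1)^{1/K_0}$ of a zero of $p$. This gives the required cover for $K$ large enough. For $\tau\ge c_1$ and $K$
large, one interval of length $K\tau^{1/K}$ covers $P$.
\qed

\end{document}
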